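\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}
\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\R}{\mathbb{R}}

\title{Short Proofs for Euclidean Steiner $(1+\eps)$-Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of a Euclidean spanner is usually measured by its lightness and its
sparsity. Bhore and T\'oth (STACS 2021) proved that Steiner $(1+\eps)$-spanners
in $\R^d$ may require lightness $\Omega(\eps^{-d/2})$ and sparsity
$\Omega(\eps^{(1-d)/2})$, and that lightness $O(\eps^{-1}\log n)$ is always
attainable for $n$ points in the plane.

We give short, self-contained proofs of both theorems. For the lower bounds, we
charge each edge to the pair of input points near which its supporting line
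passes. For the upper bound, we snap all segments between input points to nested
lattices, after a linear change of coordinates. The latter argument does not use
planarity, and yields lightness $O(\eps^{-d/2}\log n)$ in every fixed dimension
$d\geq 2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a set of $n\geq 2$ points in $\R^d$. A \emph{Steiner
$(1+\eps)$-spanner} for $S$ is a geometric graph $N$, whose vertex set contains
$S$, in which any two points $a,b\in S$ are joined by a path of weight at most
$1+\eps$ times their Euclidean distance. Its \emph{sparsity} is $|E(N)|/n$, and
its \emph{lightness} is its weight divided by that of a minimum spanning tree
$\MST(S)$. See~\cite{NS07} for background. Throughout, the dimension $d\geq 2$ is
fixed, and the constants in asymptotic notation depend only on $d$.

\paragraph{Sparsity.}
Le and Solomon~\cite{LS19} showed that Steiner points lower the worst-case
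sparsity from $\Theta(\eps^{1-d})$ to $\tilde O(\eps^{(1-d)/2})$, where
$\tilde O$ suppresses powers of $\log\eps^{-1}$. They proved a nearly matching
lower bound in the plane. Bhore and T\'oth~\cite[Theorem~1]{BT21} obtained the
lower bound $\Omega(\eps^{(1-d)/2})$ in every dimension; see also the journal
version~\cite{BT22}.

\paragraph{Lightness.}
The same theorem of Bhore and T\'oth gives the lower bound $\Omega(\eps^{-d/2})$
for lightness. In the plane, they proved the upper bound $O(\eps^{-1}\log
n)$~\cite[Theorem~2]{BT21}, which can also be derived from a construction of Le
and Solomon~\cite{LS20}. They later removed the logarithm by a considerably
longer argument~\cite{BT21b,BT22}. For $d\geq 3$, the best known bound that is
independent of $n$ is $\tilde O(\eps^{-(d+1)/2})$~\cite{LS23};
see~\cite{FKT26} for a recent account of the gap.

\paragraph{Our Contributions.}
We reprove both theorems of~\cite{BT21} from first principles.
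Section~\ref{sec:lower} treats the lower bounds.

\begin{restatable}{theorem}{lowerthm}\label{thm:lb}
Let $d\geq 2$ and $0<\eps<1$. For every integer $n\geq \eps^{(1-d)/2}$, there is
an $n$-point set in $\R^d$ all of whose Steiner $(1+\eps)$-spanners have
lightness $\Omega(\eps^{-d/2})$ and sparsity $\Omega(\eps^{(1-d)/2})$.
\end{restatable}

As in~\cite{LS19,BT21}, the points form two parallel grids, and as
in~\cite{BT21}, we find a private set of edges for each of many point pairs. The
difference lies in the choice of these sets. Bhore and T\'oth select edges by
their direction. They then separate nonparallel pairs by angles, and parallel
pairs by enclosing the paths in ellipsoids and cylinders. We select edges by their
supporting line, which records direction and position at once. This removes the
ellipsoids, the cylinders, and the case distinction. One count then gives both
bounds for all $n$, without clipping the spanner to a cube or duplicating the
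instance.

Section~\ref{sec:upper} treats the upper bound, which is the case $d=2$ of the
next statement.

\begin{restatable}{theorem}{upperthm}\label{thm:ub}
Let $d\geq 2$ and $0<\eps\leq 1$. Any $n\geq 2$ points in $\R^d$ admit a Steiner
$(1+\eps)$-spanner of lightness $O(\eps^{-d/2}\log n)$.
\end{restatable}

Both earlier planar proofs rest on Solomon's shallow-light trees~\cite{Sol15}.
These are combined with light rectangulations~\cite{BK94} in~\cite{BT21}, and with
single-source spanners and an induction on scales in~\cite{LS20}. Our proof
replaces these tools by one rounding step, in which $\eps$ plays no role. For
$d\geq 3$, Theorem~\ref{thm:ub} appears to be new, and it improves
on~\cite{LS23} when $\log n=o(\eps^{-1/2})$. It does not recover the later planar
bound $O(\eps^{-1})$ of~\cite{BT21b}.

Several ideas in the proof come from earlier work. Borradaile and
Eppstein~\cite{BE15} used paths whose edges stay within angle $O(\sqrt\eps)$ of a
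fixed direction, for points on the boundary of a convex polygon. Taking a union of
directional spanners is the strategy of~\cite{BT21}. Bhore et al.~\cite{BKM26}
obtained such paths by linear transformations, in their work on sparse noncrossing
spanners in the plane. Charging each scale to the MST, and paying separately for
edges shorter than $n^{-2}$ times its weight, are standard devices that also
appear in~\cite{LS20}. Finally, our rounding is in the spirit of Arora's
portals~\cite{Aro98} and of the quadtree-based Steiner networks of Alamdari et
al.~\cite{ACG12}.

\section{Preliminaries}\label{sec:pre}

A \emph{geometric graph} has finitely many points of $\R^d$ as vertices and line
segments as edges, which may cross or overlap. We write $\|ab\|$ for the distance
between points $a$ and $b$, and $\|v\|$ for the length of a vector $v$. The
\emph{weight} $\|F\|$ of a graph, path, or edge set $F$ is the sum of its edge
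lengths. In a union of graphs, a repeated edge is counted once.

\paragraph{Supporting Lines of Short $ab$-Paths.}
A nearly shortest $ab$-path must head almost directly away from $a$ most of the
time.

\begin{lemma}\label{lem:aim}
Let $P$ be an $ab$-path of weight $\ell>0$, let $r>0$, and let $F$ be the set of
edges of $P$ whose supporting lines are at distance at least $r$ from $a$. Then
\[\|F\|\leq 2\,(\ell/r)^2\,(\ell-\|ab\|).\]
\end{lemma}
\begin{proof}
Move a point $x$ along $P$ from $a$ to $b$ at unit speed. The distance $\|ax\|$
never exceeds $\ell$, and it grows at rate at most $1$. While $x$ moves on a line
at distance $h\geq r$ from $a$, the Pythagorean theorem shows that the rate is at
most $\sqrt{1-h^2/\|ax\|^2}\leq 1-r^2/(2\ell^2)$. Hence
$\|ab\|\leq \ell-\|F\|\,r^2/(2\ell^2)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\lowerthm*

\begin{proof}
Put $k=\lfloor 1/(50d\sqrt\eps)\rfloor$ and $r=1/(8\sqrt d)$. If $k=0$, then both
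claimed bounds are $\Omega(1)$. They hold because a graph that connects $n$ points
has at least $n-1$ edges and at least half the weight of their MST. So assume that
$k\geq 1$. Then $k=\Theta(\eps^{-1/2})$ and $n\geq 2k^{d-1}$.

Let $S$ consist of the first $n$ points, in lexicographic order, of
\[\{1,2,3,\ldots\}\times\{1,\ldots,k\}^{d-2}\times\{0,k\}.\]
Call a point \emph{lower} or \emph{upper} according to whether its last coordinate
is $0$ or $k$. Every point after the first two is at distance $1$ from an earlier
one, so $\|\MST(S)\|\leq k+n\leq 2n$.

Group the points into \emph{blocks} of $2k^{d-1}$ consecutive points, ignoring the
remainder. There are at least $n/(4k^{d-1})$ blocks. Each lies in a cube of side
$k$, and has $k^{d-1}$ lower and $k^{d-1}$ upper points. Let $\Pi$ be the set of
pairs $(a,b)$ in which $a$ is a lower and $b$ is an upper point of the same block.
Then
\[|\Pi|\geq nk^{d-1}/4,
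\qquad\text{and}\qquad
k\leq\|ab\|\leq k\sqrt d \quad\text{for all }(a,b)\in\Pi.\]

Let $N$ be a Steiner $(1+\eps)$-spanner for $S$. Say that a line is \emph{near} a
point if their distance is less than $r$. For $(a,b)\in\Pi$, let $E(ab)$ be the
set of edges of $N$ whose supporting lines are near both $a$ and $b$.

\smallskip\noindent
\emph{Each set $E(ab)$ has weight at least $k/2$.}
Take an $ab$-path in $N$ of weight $\ell\leq(1+\eps)\|ab\|\leq 2k\sqrt d$. By
Lemma~\ref{lem:aim}, its edges whose lines are not near $a$ have total weight at
most
\[2\,(16kd)^2\,\eps\,\|ab\|\leq\tfrac{512}{2500}\,\|ab\|<\tfrac14\,\|ab\|.\]
The same holds with $b$ in place of $a$. The remaining edges belong to $E(ab)$,
and their weight is at least $\|ab\|/2\geq k/2$.

\smallskip\noindent
\emph{The sets $E(ab)$ are pairwise disjoint.}
Define the \emph{steepness} of a line as $\sigma=|p_d-q_d|/\|pq\|$, where $p$ and
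$q$ are any two distinct points on it. Suppose that a line is near both points of
two different pairs in $\Pi$. Since it is near both points of one pair, and
$2r\leq\frac14$, we have
\[\sigma\geq\frac{k-2r}{k\sqrt d+2r}\geq\frac{3}{5\sqrt d}.\]
It is also near two distinct lower points or two distinct upper points. These are
at least $1$ apart, which gives the contradictory bound
\[\sigma\leq\frac{2r}{1-2r}\leq\frac{1}{3\sqrt d}.\]

Thus $N$ has at least $|\Pi|\geq nk^{d-1}/4$ edges, and weight at least
$|\Pi|\,k/2\geq nk^d/8$. Its sparsity is at least
$k^{d-1}/4=\Omega(\eps^{(1-d)/2})$, and its lightness is at least
$k^d/16=\Omega(\eps^{-d/2})$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

\paragraph{Directional Spanners by Stretching.}
It is enough to control the directions of the edges up to a constant angle, since
a linear map turns a wide cone into a narrow one. The \emph{edge vectors} of a
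path $(p_0,\ldots,p_j)$ are the differences $p_i-p_{i-1}$.

\begin{restatable}{lemma}{snaplemma}\label{lem:snap}
For every set $S$ of $n\geq 2$ points in $\R^d$, there is a geometric graph of
weight $O(\|\MST(S)\|\log n)$ that contains, for all distinct $a,b\in S$, an
$ab$-path whose edge vectors make angles of at most $\pi/6$ with $b-a$.
\end{restatable}

We first deduce the theorem, and return to the lemma in Section~\ref{ssec:snap}.

\upperthm*

\begin{proof}
Let $S$ be the point set, and put $\delta=\sqrt{\eps/3}$. Choose a maximal set $U$
of unit vectors whose pairwise angles exceed $\arctan(\delta/\sqrt3)$. Comparing
areas of spherical caps gives $|U|=O(\delta^{1-d})$.

For $u\in U$, let $T_u$ be the linear map that fixes $u$ and multiplies all
vectors orthogonal to $u$ by $1/\delta$. Apply Lemma~\ref{lem:snap} to $T_u(S)$,
and let $N_u$ be the image of the resulting graph under $T_u^{-1}$. The map $T_u$
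increases lengths by a factor of at most $1/\delta$, and $T_u^{-1}$ increases no
length. Hence $\|N_u\|=O(\delta^{-1}\|\MST(S)\|\log n)$, and the graph
$N=\bigcup_{u\in U}N_u$ has lightness $O(\delta^{-d}\log n)=O(\eps^{-d/2}\log n)$.

Now let $a,b\in S$ be distinct. By maximality, some $u\in U$ makes an angle of at
most $\arctan(\delta/\sqrt3)$ with $b-a$. The map $T_u$ preserves inner products
with $u$, and divides the tangent of every acute angle with $u$ by $\delta$. So
$T_u(b-a)$ is within angle $\pi/6$ of $u$, and Lemma~\ref{lem:snap} provides a
path from $T_u(a)$ to $T_u(b)$ whose edge vectors are within angle $\pi/3$ of $u$.
Mapping back, we obtain an $ab$-path in $N_u$ whose edge vectors $v_i$ are within
angle $\arctan(\sqrt3\,\delta)=\arctan\sqrt\eps$ of $u$. Its weight is
\[\sum_i\|v_i\|\leq\sqrt{1+\eps}\,\sum_i v_i\cdot u
=\sqrt{1+\eps}\;(b-a)\cdot u\leq(1+\eps)\,\|ab\|.\qedhere\]
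\end{proof}

\subsection{Lattices}\label{ssec:snap}

We perturb each edge of the complete graph on $S$, using coarser lattices farther
from its endpoints. Only a few distinct lattice edges can arise at each scale.

\snaplemma*

\begin{proof}
Scale so that $\|\MST(S)\|=1$; then all distances in $S$ are at most $1$. Put
$m=\lceil 2\log_2 n\rceil$. For $s>0$, let $L_s=\frac{s}{4\sqrt d}\,\mathbb{Z}^d$.
Every point of $\R^d$ is within distance $s/8$ of $L_s$, and $L_{2s}\subset L_s$.

\smallskip\noindent\emph{Construction.}
For each pair $\{a,b\}\subseteq S$, cut the segment $ab$ into $2m$ \emph{pieces}
at the points whose distance from $a$ or from $b$ is $2^{-i}\|ab\|$, for
$i=1,\ldots,m$. If a cut point is at distance $t$ from the nearer endpoint, let
its \emph{scale} be the integer power $s$ of $2$ with $s\leq t<2s$, and move it to
a nearest point of $L_s$. Leave $a$ and $b$ in place. Each piece becomes an edge,
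and the segment becomes an $ab$-path. Let $G$ be the union of these paths.

\smallskip\noindent\emph{Angles.}
A cut point at distance $t$ from the nearer endpoint moves by at most $t/8$, while
both incident pieces have length at least $t/2$. So a piece with vector $v$
becomes an edge with vector $v+w$, where $\|w\|\leq\|v\|/2$. The angle between $v$
and $v+w$ is at most $\arcsin\frac12=\pi/6$, as required. Note also that
$\|v+w\|\leq\frac32\|v\|$.

\smallskip\noindent\emph{Weight.}
There are at most $mn^2$ pieces in all, so those of length at most $n^{-2}$
contribute at most $\frac32m$ to $\|G\|$. They include the first and the last
piece of every segment.

Any other piece has length $t\in(n^{-2},\frac14]$, and joins two cut points at
distances $t$ and $2t$ from an endpoint $a\in S$ of its segment. Their scales are
$s$ and $2s$, for some $s\in\{2^{-2},\ldots,2^{-m}\}$. The resulting edge
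therefore has length at most $3s$, and both its endpoints lie in $L_s$, within
distance $2t+s/4<5s$ of $a$.

Fix $s$. A walk around $\MST(S)$ has length $2$, so $S$ is covered by $2/s$ balls
of radius $s$. Each edge under consideration has both endpoints in one of the
concentric balls of radius $6s$, and such a ball contains $O(1)$ points of $L_s$.
Hence, over all pairs $\{a,b\}$, only $O(1/s)$ distinct edges arise for this value
of $s$, and their total weight is $O(1)$. Summing over $s$ gives
$\|G\|=O(m)=O(\log n)$.
\end{proof}

\section{Conclusions}\label{sec:cons}

When $n$ is at least $\eps^{(1-d)/2}$ and at most polynomial in $1/\eps$,
Theorems~\ref{thm:lb} and~\ref{thm:ub} determine the worst-case lightness of
Steiner $(1+\eps)$-spanners up to a factor of $O(\log\eps^{-1})$, in every fixed
dimension. In particular, a lower bound of $\Omega(\eps^{-d/2-c})$ with $c>0$
would require point sets with $\log n=\Omega(\eps^{-c})$.

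The factor $\log n$ arises because every scale is charged to the whole MST. In the
plane it can be avoided by other means~\cite{BT21b}. We do not know whether
lightness $O(\eps^{-d/2})$ is attainable for all $n$ when $d\geq 3$.

\end{document}
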